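\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\mm}{\mathbf m}
\newcommand{\ee}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Schramm's formula and Green's function for $N$ curves]
{Schramm's formula and the Green's function\\ for any number of SLE curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ commuting SLE$_\kappa$ curves growing to infinity, for every $N\ge1$,
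every $\kappa\in(0,8)$, and arbitrary starting points. We compute the joint law of the
conformal radius seen from an interior point and the number of curves passing to its
left. We also compute the Green's function of each curve and of the whole system.
Lenells and Viklund found the passage probabilities and Green's functions for $N=2$ and
$\kappa\le4$. When all curves start from one point, the number of curves to the left of
a given point is distributed as a counting statistic of a Cauchy ensemble with Dyson
index $8/\kappa$. We also prove that the Green's function of SLE$_\kappa(\rho)$ exists
for all $\kappa\in(0,8)$ and all boundary force points and weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two basic questions about a random curve and a fixed point $z$ are on which side of $z$
the curve passes, and how likely it is to come close. For chordal SLE$_\kappa$ the
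answers are Schramm's formula \cite{S} and the Green's function, see \cite{LW}. Both
solve ordinary differential equations. For several interacting curves one gets a system
of partial differential equations instead. Screening integrals \cite{DF} supply many
solutions, and the difficulty is to prove that a particular one is the probability in
question.

Lenells and Viklund \cite{LV} did this for two curves and $\kappa\le4$, using integral
asymptotics from a companion paper \cite{LVb}. They predicted that there are analogous
formulas for $N\ge3$ curves. They also proved that the Green's function of
SLE$_\kappa(\rho)$ exists for one force point, $\kappa\le4$ and $0\le\rho<8-\kappa$,
and expected this to persist for $\kappa<8$ and a wider range of $\rho$. This paper
confirms both expectations.

Several related results are known. Poncelet \cite{P} studied Schramm's formula for
multiple loop-erased walks. Moments of the conformal radius solve the radial BPZ
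equations, as shown by Krusell, Wang and Wu \cite{KWW} for one curve and by Feng and Wu
\cite{FW} for several. Zhang \cite{Zg} constructed screening solutions of these
equations, and Huang and Wu \cite{HW} determined the solution space and, for
$\kappa\le4$, a basis of positive solutions, which are in general not explicit. Zhan
\cite{Zn} treated the \emph{boundary} Green's function of SLE$_\kappa(\rho)$ with
several force points. To our knowledge, the passage probabilities, conformal radius
moments and interior Green's functions have not been computed for general $N$ and
$\kappa$.

\subsection{The method}
As in \cite{LV}, we write down a screening integral, find its boundary values, and
apply optional stopping. Three points make this possible in general.
\begin{enumerate}
\item Each screening variable runs from $\bar z$ to $z$, passing either to the left or
to the right of all the seeds. The number passing on the left selects the observable.
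\item After a deformation of the contours, one product bound controls all
degenerations of the integral. The deformation uses the contour calculus of Felder and
Wieczerkowski \cite{FeW}, see also \cite{KP}. The limiting integrals are handled by
Kadell's formula \cite{K}.
\item Seen from $z$, SLE$_\kappa(\rho)$ differs from SLE$_\kappa$ by a drift whose
remaining total variation decays exponentially. This replaces the uniform integrability
argument that restricts $\kappa$ and $\rho$ in \cite{LV}. The merging of force points
is also exploited, at the boundary, in \cite{Zn}.
\end{enumerate}

\subsection{Fusion}
For two curves with a common seed, the passage probabilities were predicted by Gamsa
and Cardy \cite{GC}, and proved in \cite{BJV} for $\kappa=8/3$ and in \cite{LV} for
$\kappa\le4$; see also \cite{Cai} for a related fusion equation. For $N$ fused curves,
Dub\'edat \cite{D15} showed that they satisfy an ODE of order $N+1$. We identify them
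with counting probabilities of a Cauchy ensemble. Ensembles of this kind have appeared
before in multiple SLE as laws of points on the boundary \cite{C,L}.

\subsection{Outline of the paper}
Section~\ref{main} states the results and Section~\ref{prelim} describes
SLE$_\kappa(\rho)$ as seen from an interior point. Section~\ref{screen} establishes the
differential equations and boundary values of the integrals. Schramm's formula is
proved in Section~\ref{schramm}. The Green's function is treated in Section~\ref{green}
for one curve and in Section~\ref{system} for the system. Section~\ref{fusion} concerns
fusion.

\section{Main results}\label{main}

Throughout, $0<\kappa<8$ and
\[
\tau=\frac4\kappa>\frac12,\qquad a=\frac\tau2,\qquad \beta=2\tau-1,\qquad
d=1+\frac\kappa8,\qquad \mu=\tau(2-d)=\frac\beta2 .
\]
The \emph{$N$-curve system} in $\HH$ with seeds $\xi^1\le\dots\le\xi^N$ is defined
recursively. Choose an index $j$, and let $\gamma_j$ be an SLE$_\kappa(2,\dots,2)$ from
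$\xi^j$ to $\infty$ with force points at the other seeds. A seed $\xi^i=\xi^j$ is placed
immediately to the left of $\xi^j$ if $i<j$, and to the right if $i>j$. This is a
continuous transient curve. Since $2\ge\kappa/2-2$, it avoids
$(-\infty,\xi^{j-1}]\cup[\xi^{j+1},\infty)$ after time zero \cite{MS}. Let $U_-$ and
$U_+$ be the components of $\HH\setminus\gamma_j$ adjacent to these two half-lines, with
$U_-=\emptyset$ if $j=1$ and $U_+=\emptyset$ if $j=N$. Given $\gamma_j$, the other
curves are independent systems in $U_-$ and $U_+$, defined by conformal invariance. This
is the commuting system of \cite{D07}, also called half-watermelon SLE. Our proofs apply
to every order of sampling and do not use commutation.

Fix $z=x+iy\in\HH$. Let $\Upsilon$ be half the conformal radius, seen from $z$, of the
complement of the curve or curves under consideration. Let $K$ be the number of curves
that pass to the left of $z$, the side being defined by winding as in \cite{S}. Put
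$\theta_j=\arg(z-\xi^j)$, so that $\bt=(\theta_1,\dots,\theta_N)$ belongs to
\[
\Delta_N=\{0<\theta_1\le\dots\le\theta_N<\pi\}.
\]

All our formulas involve one family of integrals. For $|\Re w|<\pi$, let $[w]$ denote
$\sin w$, $|\sin w|$ or $-\sin w$ according as $\Re w$ is positive, zero or negative.
Then $\Re[w]\ge0$, and we use principal powers. Fix $0<\ell_-<\theta_1$ and
$\theta_N<\ell_+<\pi$. Given $k,l\ge0$ and $m=k+l$, put $\phi_b=\ell_-+it_b$ for
$b\le k$ and $\phi_b=\ell_++it_b$ for $k<b\le m$, and define
\begin{multline}\label{J}
J^N_{k,l}(\bt;\nu)=\frac1{k!\,l!}\prod_{j=1}^N(\sin\theta_j)^{(N+1)\tau-1}
\int_{\R^m}\prod_{b<b'}[\phi_b-\phi_{b'}]^{2\tau}
\prod_{b,j}[\phi_b-\theta_j]^{-\tau}\prod_b[\phi_b]^{-N\tau}\\
\times\exp\Big(i\nu\Big(\sum_b\phi_b-\frac12\sum_j\theta_j-\frac{\pi l}2\Big)\Big)
\,dt_1\cdots dt_m .
\end{multline}
We only use two cases: $m=N$ with $|\Re\nu|<2\tau$, and $m=N-1$ with $\nu=0$. In both,
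the integrand decays exponentially in each $t_b$, at rate at least
$2\tau(N-m+1)-|\Re\nu|$, and the integral does not depend on $\ell_\pm$. The
substitution $u=x-y\cot\phi$ turns the two lines into arcs joining $\bar z$ and $z$. Set
\[
c_n=\frac{2\pi\,\Gamma((n+1)\tau-1)}{\Gamma(n\tau)\Gamma(\tau)},\qquad
F^N_k(\bt;\nu)=\frac{J^N_{k,N-k}(\bt;\nu)}{c_1\cdots c_N},\qquad
h^N_j(\bt)=\frac{J^N_{j-1,N-j}(\bt;0)}{c_2\cdots c_N}
\]
for $0\le k\le N$ and $1\le j\le N$. For other $k$ and $j$ these functions are zero.
Note that $F^0_0=1$ and $h^1_1(\theta)=\sin^\beta\theta$.

\subsection{Schramm's formula}

\begin{thm}[Schramm's formula and the conformal radius]\label{T1}
Let $0<\kappa<8$, $N\ge1$ and $0\le k\le N$. For $\lambda>d-2$, let $\nu$ be either root
of $\nu^2=4(\tau-1)^2-8\tau\lambda$. Then the $N$-curve system satisfies
\begin{equation}\label{moment}
\E\big[(\Upsilon/y)^\lambda\,;\,K=k\big]=F^N_k(\bt;\nu).
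\end{equation}
In particular, $\PP(K=k)=F^N_k(\bt;2\tau-2)$.
\end{thm}

\begin{cor}[Schramm's formula for fused curves]\label{C1}
Suppose that all seeds are at $0$, and let $\theta=\arg z$. Let
$(X_1,\dots,X_N)\in\R^N$ have density proportional to
\[
\prod_{b<b'}|X_b-X_{b'}|^{8/\kappa}\prod_b(1+X_b^2)^{-4N/\kappa}.
\]
Then $K$ has the same law as $\tilde K=\#\{b:X_b<x/y\}$. More generally,
\begin{equation}\label{fusedmoment}
\E\big[(\Upsilon/y)^\lambda\,;\,K=k\big]
=\E\Big[\prod_b|\cos\theta-X_b\sin\theta|^{\tau-1-\nu/2}\,;\,\tilde K=k\Big].
\end{equation}
\end{cor}

For $N=1$ this gives Schramm's original formula. For $\kappa=4$, the $X_b$ are the
Cayley transforms of the eigenvalues of a Haar unitary matrix. With $N=2$ we then get
$\PP(K=0)=(\theta^2-\sin^2\theta)/\pi^2$, in agreement with \cite{GC,LV}.

\subsection{The Green's function}
Let $c_*=2/\int_0^\pi\sin^{2\tau}s\,ds$.

\begin{thm}[Green's functions for $N$ curves]\label{T2}
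Let $0<\kappa<8$ and $N\ge1$. There is $\delta>0$ such that the following hold
uniformly in $z$, in the seeds, and in $\ee\in(0,1]$.
\begin{enumerate}
\item[(i)] For the SLE$_\kappa(2,\dots,2)$ from $\xi^j$ with force points at the other
seeds,
\[
\PP(\Upsilon\le\ee y)=\ee^{2-d}\big(c_*h^N_j(\bt)+O(\ee^\delta)\big).
\]
\item[(ii)] For the $N$-curve system,
\[
\PP(\Upsilon\le\ee y)=\ee^{2-d}\Big(c_*\sum_{j=1}^Nh^N_j(\bt)+O(\ee^\delta)\Big).
\]
\end{enumerate}
\end{thm}

Thus the Green's function of the $j$th curve is $y^{d-2}h^N_j(\bt)$. It involves $N-1$
screening variables, as predicted in \cite{LV}. The proof uses the next result, in which
SLE$_\kappa(\rho)$ is stopped at its continuation threshold if that is reached.

\begin{thm}[Existence of the Green's function for SLE$_\kappa(\rho)$]\label{T3}
Let $0<\kappa<8$, and consider chordal SLE$_\kappa(\rho)$ with finitely many boundary
force points and arbitrary real weights $\rho=(\rho_i)$. There are $\delta>0$ and a
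bounded function $h^\rho$ of the initial configuration such that
\[
\PP(\Upsilon\le\ee y)=\ee^{2-d}\big(c_*h^\rho+O(\ee^\delta)\big),\qquad 0<\ee\le1 .
\]
The exponent $\delta$ and the implied constant depend only on $\kappa$ and $\rho$.
Moreover, $h^\rho>0$ unless the process is stopped at time zero.
\end{thm}

\begin{cor}[Fused Green's functions]\label{C2}
If all seeds are at $0$ and $\theta=\arg z$, then
\[
h^N_j=\frac{2^{(N-1)((N+2)\tau-1)}}{c_2\cdots c_N}\,\sin^{N\beta}\theta
\int\prod_{b<b'}|X_b-X_{b'}|^{2\tau}
\prod_{b=1}^{N-1}\frac{|X_b-\cot\theta|^\beta}{(1+X_b^2)^{N\tau}}\,dX_b,
\]
where the integral is over $X_1<\dots<X_{j-1}<\cot\theta<X_j<\dots<X_{N-1}$.
\end{cor}

For $N=2$ and $j=1$ this equals $\frac2\pi(\sin\theta-\theta\cos\theta)\sin\theta$ when
$\kappa=4$, and
$\frac8{15\pi}(4\theta-3\sin2\theta+2\theta\cos2\theta)\sin^2\theta$ when $\kappa=8/3$.
These are the expressions found in \cite{LV}.

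\subsection{Remarks}
\begin{itemize}
\item The range of $\kappa$ is the natural one, since SLE$_\kappa$ fills space for
$\kappa\ge8$.
\item Seeds may coincide. We therefore obtain the Green's function and the left passage
probability $\PP(K\ge j)$ of every SLE$_\kappa(\rho)$ whose weights are positive even
integers. For other weights we prove existence of the Green's function but give no
formula.
\item We do not treat other link patterns, or the version of the Green's function based
on Euclidean distance.
\end{itemize}

\section{Preliminaries}\label{prelim}

Positive constants $c,C,\delta$ may change from line to line.

\subsection{SLE$_\kappa(\rho)$ in the radial parametrization}
In capacity time $s$, SLE$_\kappa(\rho)$ is defined by
\[
dg_s(z)=\frac{a\,ds}{g_s(z)-W},\qquad dV_i=\frac{a\,ds}{V_i-W},\qquad
dW=d\tilde B-\sum_i\frac{\rho_i}2\,dV_i ,
\]
where $\tilde B$ is a standard Brownian motion. These equations hold in integrated form,
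with each $V_i$ staying weakly on its side of $W$, up to the continuation threshold
\cite[Section 2.2]{MS}. At the threshold, $W$ coincides with a force point.

Let $Z=g_s(z)-W$, $Y=\Im Z$, $\theta=\arg Z$, $S=\sin\theta$, and
$\theta_i=\arg(g_s(z)-V_i)$. It\^o's formula gives
\[
d\theta=(1-\tau)\frac{Y\Re Z}{|Z|^4}\,ds+\frac Y{|Z|^2}\,dW,\qquad
d\theta_i=\frac Y{|Z|^2}\,dV_i .
\]
From now on we use the radial time $dt=Y^2|Z|^{-4}ds$, with filtration $\F_t$. Half the
conformal radius at time $t$ is $ye^{-\tau t}$. Hence $\Upsilon=ye^{-\tau T}$, where $T$
is the total radial time. For $t<T$,
\begin{equation}\label{sde}
d\theta=(1-\tau)\cot\theta\,dt+dB+dA,\qquad A=-\sum_i\frac{\rho_i}2\,\theta_i,
\end{equation}
where $B$ is a standard Brownian motion, and
\begin{equation}\label{ode}
d\theta_i=\frac{a\sin\theta_i\,dt}{S\sin(\theta_i-\theta)}
=a\big(\cot\theta+\cot(\theta_i-\theta)\big)\,dt .
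\end{equation}

Put $\eta_i=\tan(\theta_i/2)$ for a force point on the left and
$\eta_i=\cot(\theta_i/2)$ for one on the right, and let $\eta=\sum_i\eta_i$. By
\eqref{ode},
\begin{equation}\label{eta}
d\log\eta_i=-\frac{a\,dt}{S\,|\sin(\theta_i-\theta)|},\qquad
\sin\theta_i\le2\eta_i,\qquad |dA|\le C|d\eta| .
\end{equation}
Since $S|\sin(\theta_i-\theta)|\le(1+\eta_i^2)^{-1}$, we get
$\eta_i(1+\eta_i^2)^{-1/2}\le e^{-at}$. So, whatever the initial configuration,
\begin{equation}\label{decay}
\theta_i\le\pi e^{-at}\ \text{(left)},\qquad \pi-\theta_i\le\pi e^{-at}\ \text{(right)},
\qquad \eta(t)\le C_0e^{-at}\ \text{for }t\ge1 .
\end{equation}

Let $u(t,\theta)$ denote $\PP(T>t)$ when there are no force points. The one-point
estimate for SLE$_\kappa$ \cite[Lemma 2.10]{LW} states that, uniformly in $\theta$,
\begin{equation}\label{onept}
u(t,\theta)=c_*e^{-\mu t}\sin^\beta\theta\,\big(1+O(e^{-\delta t})\big),\qquad t\ge1 .
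\end{equation}
Extended by $1$ to $t\le0$, the function $u$ is a bounded solution of
$\partial_tu=\frac12u''+(1-\tau)\cot\theta\,u'$ on $\R\times(0,\pi)$. The interior
parabolic gradient estimate, applied at scale $\sin\theta$, gives
\begin{equation}\label{grad}
|\partial_\theta u|\le C/\sin\theta .
\end{equation}

\subsection{A boundary estimate}
The next lemma says that the process ends quickly once $S$ and $\eta$ are small.

\begin{lemma}\label{lyap}
There are $q_0\in(0,\min(\beta,1))$ and $C$, depending only on $\kappa$ and $\rho$, such
that for stopping times $\sigma\le\sigma'$, on the event
$\{\sigma<T,\ \eta(\sigma)\le1\}$,
\[
\E\big[S_{\sigma'}^{q_0};\sigma'<T\mid\F_\sigma\big]+\E[T-\sigma\mid\F_\sigma]
\le C\max(S_\sigma,\eta(\sigma))^{q_0}.
\]
In particular, $T<\infty$ almost surely.
\end{lemma}

\begin{proof}
For large $L$, choose a convex $C^2$ function $\psi$ with $\psi=0$ on $(-\infty,-2L]$,
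$\psi'=1$ on $[-L,\infty)$, and $\psi''\le2/L$. Let
\[
\Lambda=S^{q_0}\exp\big(q_0\,\psi(\log(\eta/S))\big)\asymp\max(S,\eta)^{q_0}.
\]
By \eqref{sde},
$d\log S=\cot\theta\,(dB+dA)-\frac12(\beta\cot^2\theta+1)\,dt$. The finite variation
part of $d\Lambda/(q_0\Lambda)$ is therefore
\[
(1-\psi')\Big(\cot\theta\,dA-\frac{\beta\cot^2\theta+1}2\,dt\Big)+\psi'\,d\log\eta
+\frac{\psi''+q_0(1-\psi')^2}2\cot^2\theta\,dt .
\]
Where $\eta\ge e^{-L}S$, this equals $d\log\eta$, which is at most
$-a\,dt/(S(S+2\eta))$ by \eqref{eta}. Where $\eta<e^{-L}S$, we have
$S/2\le|\sin(\theta_i-\theta)|\le2S$ for all $i$. There \eqref{eta} bounds the
expression by
\[
\Big(-\frac{\min(\beta,1,a)}2+Ce^{-L}+\frac1L+\frac{q_0}2\Big)\frac{dt}{S^2},
\]
with $C$ independent of $L$. Take $L$ large and $q_0$ small. In both regions the drift
of $\Lambda$ is then at most $-c\max(S,\eta)^{q_0-2}\le-c$. So $\Lambda+c(t-\sigma)$ is
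a nonnegative local supermartingale on $[\sigma,T)$, and Fatou's lemma gives the
estimate. The last claim follows from it and \eqref{decay}.
\end{proof}

\subsection{Growing one curve of the system}
For $\gamma_j$ we have $\theta=\theta_j$ and $\rho_i=2$. By \eqref{sde} and \eqref{ode},
$\bt(t)$ has generator
\[
\mathcal L_j=\frac12\partial_j^2+(1-\tau)\cot\theta_j\,\partial_j
+\frac\tau2\sum_{i\ne j}\big(\cot\theta_j+\cot(\theta_i-\theta_j)\big)
(\partial_i-\partial_j),
\]
and $\theta_j\ne\theta_i$ for $i\ne j$ and $0<t<T$. We write $0^p$ and $\pi^q$ for
strings of repeated entries.

\begin{lemma}\label{terminal}
The limit $\bt(T)=\lim_{t\uparrow T}\bt(t)$ exists. If $z$ is to the right of
$\gamma_j$, it equals $(0^j,\bt')$, where $\bt'$ is the angle vector of $z$ for the
system in $U_+$ if $z\in U_+$, and $\bt'=\pi^{N-j}$ otherwise. The symmetric statement
holds if $z$ is to the left of $\gamma_j$.
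\end{lemma}

\begin{proof}
Since $T<\infty$, the curve misses $z$. Suppose that $z$ is on its right. The harmonic
measure argument of \cite[Lemma 3]{S}, which uses only that the curve is continuous and
transient, gives $\theta_j\to0$. Hence $\theta_i\to0$ for $i\le j$. For $i>j$, the
quantity $1-\theta_i(t)/\pi$ is the probability that Brownian motion from $z$ leaves
$\HH$ through $(\xi^i,\infty)$ before meeting the curve drawn up to time $t$. It
decreases to the harmonic measure of this half-line in the component of
$\HH\setminus\gamma_j$ containing $z$, which is zero unless that component is $U_+$.
\end{proof}

\section{Martingale observables as screening integrals}\label{screen}

\subsection{The differential equations}
The following is the usual Coulomb gas computation; compare \cite{DF,Zg}.

\begin{prop}\label{pde}
For all $i,j,k$, and with $\lambda$ and $\nu$ related as in Theorem~\ref{T1},
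\[
\mathcal L_jF^N_k=\tau\lambda F^N_k,\qquad \mathcal L_jh^N_i=-\mu h^N_i .
\]
\end{prop}

\begin{proof}
Consider points $p_n$ with charges $e_n$ of total sum $E$, one of which is $\theta_j$
with charge $-\frac12$. Put
\[
\Omega=\prod_{n<n'}\sin(p_n-p_{n'})^{2\tau e_ne_{n'}}\exp\Big(i\nu\sum_ne_np_n\Big).
\]
Let $w(e)=e+\tau e(e-1)$ and $\chi_n=\cot(p_n-\theta_j)$, and let $\sum'$ run over the
points other than $\theta_j$. We have $\partial_j\log\Omega=\tau\sum'e_n\chi_n-i\nu/2$
and $(\chi_n-\chi_{n'})\cot(p_n-p_{n'})=-1-\chi_n\chi_{n'}$. These identities give
\begin{equation}\label{cg}
\Big(\partial_j^2+\tau{\sum}'\big(\chi_n\partial_{p_n}-w(e_n)(1+\chi_n^2)\big)\Big)\Omega
=\Big(\frac{\tau^2-\nu^2}4-\tau^2E^2\Big)\Omega .
\end{equation}

Give each $\theta_i$ charge $-\frac12$, each $\phi_b$ charge $1$, and one further point
$p_0$ charge $-N/2$, so that $E=m-N$. Since $w(1)=1$, the term of \eqref{cg} belonging
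to $\phi_b$ is $\tau\partial_{\phi_b}(\cot(\phi_b-\theta_j)\Omega)$. It integrates to
zero, because $\Omega$ decays and is $C^1$ in the $t_b$, as $2\tau>1$. So
$I=\int\Omega\,dt_1\cdots dt_m$ satisfies \eqref{cg} with the $\phi_b$ omitted.

Let $\Omega_0$ be the function with no $\phi_b$, with $\nu=0$, and with charge
$1-1/\tau+N/2$ at $p_0$. This charge has the same value of $w$ as $-N/2$, and the total
charge is now $1-1/\tau$. At $p_0=0$, the ratio $I/\Omega_0$ is a constant multiple of
$J=J^N_{k,l}$. The ratio is translation invariant because $\nu(m-N)=0$, so
$\partial_{p_0}$ acts on it as $-\sum_i\partial_i$. Also,
\[
2\partial_j\log\Omega_0=(2-2\tau-N\tau)\cot\theta_j
-\tau\sum_{i\ne j}\cot(\theta_i-\theta_j).
\]
Combining the equations for $I$ and $\Omega_0$ yields
\[
2\mathcal L_jJ=\big((\tau-1)^2-\tau^2(m-N)^2-\nu^2/4\big)J ,
\]
which contains both assertions.
\end{proof}

\subsection{Ordered contour integrals}
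Let $\Gamma$ be an oriented simple arc, and let $f$ be symmetric and locally
holomorphic. The \emph{ordered integral} of
\[
\prod_{b<b'}(u_{b'}-u_b)^{2\tau}f(u_1,\dots,u_m)\,du_1\cdots du_m
\]
is taken over points appearing on $\Gamma$ in the order $u_1,\dots,u_m$. These
configurations form a simplex, on which a branch is fixed by continuity. The form is
closed and vanishes on the faces $u_b=u_{b+1}$. By Stokes' theorem, the integral does
not change when $\Gamma$ is moved through simple arcs, with fixed endpoints, avoiding
the singularities of $f$. In all uses below, the decay of the integrand also lets us
move ends at infinity, and push parts of $\Gamma$ up to $i\infty$. The latter operation
\emph{splits} $\Gamma$ into several arcs. The integral then becomes a sum, over the
number of variables on each arc, of integrals that are ordered on each arc.

By a \emph{loop around} a finite set of real points, we mean the boundary of a vertical
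half-strip, unbounded above, that contains them.

\begin{lemma}\label{collapse}
\textup{(i)} Let $\Gamma$ run clockwise from $u_0$ around the segment $[u_0,\sigma]$ and
back to $u_0$. Let $f=g\prod_b(\sigma-u_b)^\alpha$, where $\alpha>-1$ and $g$ is
holomorphic on and inside $\Gamma$, apart from integrable powers of the $u_b-u_0$. Then
the ordered integral over $\Gamma$ is
$\prod_{r=0}^{m-1}(1-e^{2\pi i(\alpha+r\tau)})$ times the ordered integral from $\sigma$
to $u_0$.

\textup{(ii)} Let $\Gamma$ be a loop around $\sigma_1,\dots,\sigma_p$. Let
$f=g\prod_{b,j}(\sigma_j-u_b)^{-\tau}$, where $g$ is holomorphic on the closed
half-strip. Assume that, away from the $\sigma_j$, the integrand is
$O(\prod_b(1+|u_b|)^{-2\tau})$. If $m>p$, the ordered integral vanishes.
\end{lemma}

\begin{proof}
(i) Collapse $\Gamma$ onto the segment and fix the positions of the variables. Consider
the one that has $r$ others between itself and $\sigma$, and move it from the outgoing
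side of the segment to the incoming side. This reverses $du$ and multiplies
$(\sigma-u)^\alpha$ by $e^{2\pi i\alpha}$. It multiplies its pair factor with each of
those $r$ variables by $e^{2\pi i\tau}$, and changes nothing else. Summing over all
choices of sides gives the product.

(ii) By continuity we may assume that the $\sigma_j$ are distinct. Split $\Gamma$ into
loops around the individual points. In each term, the loop around some $\sigma_j$
carries at least two variables. Fix the variables on the other loops, and close this
loop at $\sigma_j+iH$. Keep the holomorphic part of the integrand fixed, and regard the
$\tau$ in the exponents $2\tau$ and $-\tau$ as a parameter. The integral is analytic for
$\Re\tau>0$. It vanishes for $0<\tau<1$ by (i), because the factor with $r=1$ is zero.
Hence it vanishes identically. Now let $H\to\infty$.
\end{proof}

We need three facts about the Jack polynomials $P_\mm$ with parameter $1/\tau$ in $p$
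variables and their duals $Q_\mm$. Here $\mm$ runs over partitions with at most $p$
parts, and $(s)_\mm=\prod_i(s-(i-1)\tau)_{m_i}$. For small $t_j$, the Cauchy identity
and the binomial theorem \cite[Chapter VI]{M} read
\begin{equation}\label{jack}
\prod_{b,j}(1-t_jv_b)^{-\tau}=\sum_\mm P_\mm(v)Q_\mm(t),\qquad
\prod_j(1-t_j)^{-s}=\sum_\mm\frac{(s)_\mm}{(p\tau)_\mm}P_\mm(1^p)Q_\mm(t).
\end{equation}
Let $\omega=\prod_{b<b'}(v_{b'}-v_b)^{2\tau}\prod_bv_b^{\alpha_1-1}(1-v_b)^{\alpha_2-1}
\,dv$. Kadell's formula \cite{K}, see also \cite{FoW}, states that for
$\alpha_1,\alpha_2>0$ the ordered integrals over $[0,1]$ satisfy
\begin{equation}\label{kadell}
\big(\alpha_1+\alpha_2+2(p-1)\tau\big)_\mm\int P_\mm\,\omega
=\big(\alpha_1+(p-1)\tau\big)_\mm\,P_\mm(1^p)\int\omega .
\end{equation}

\begin{lemma}\label{homog}
Let $1\le p\le n$ and $\sigma_1,\dots,\sigma_p\in\R\setminus\{0\}$. In each half-plane
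$\pm\Re u>0$, take a loop around the $\sigma_j$ lying there, carrying as many ordered
variables as it surrounds points. Then, for any continuous choice of branch,
\begin{equation}\label{H}
\prod_j|\sigma_j|^{(n+1)\tau-1}\int\prod_{b<b'}(u_{b'}-u_b)^{2\tau}
\prod_{b,j}(\sigma_j-u_b)^{-\tau}\prod_bu_b^{-n\tau}\,du
\end{equation}
is constant as long as the signs of the $\sigma_j$ are fixed.
\end{lemma}

\begin{proof}
Away from its singular points, the integrand is $O(\prod_b|u_b|^{-2\tau})$. First take
all $\sigma_j=1-t_j$ near $1$, and use the ordered integral over the line
$\Re u=\frac12$. The substitution $v=1/(1-u)$ turns it into a constant multiple of
\[
\int\prod_{b,j}(1-t_jv_b)^{-\tau}\,\omega,\qquad
\alpha_1=(n-p+2)\tau-1>0,\quad\alpha_2=1-n\tau,
\]
over the circle $|v-1|=1$ based at $0$. By Lemma~\ref{collapse}(i), \eqref{kadell} holds
on this circle when $\alpha_2>0$. Both sides are entire in $\alpha_2$, so it holds for
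all $\alpha_2$. In our case $\alpha_1+\alpha_2+2(p-1)\tau=p\tau$ and
$\alpha_1+(p-1)\tau=(n+1)\tau-1$. By \eqref{jack}, the integral is therefore a constant
times $\prod_j\sigma_j^{1-(n+1)\tau}$.

Now bend the line, through the left half-plane, into a hairpin around the ray
$-i[0,\infty)$. The identity continues analytically to all $\sigma_j$ off this ray. For
real $\sigma_j$, swing the two ends of the hairpin outwards and up to $i\infty$, and
split it above the origin. This produces the two loops. By Lemma~\ref{collapse}(ii),
only the stated distribution of the variables contributes. Changing a branch or an
orientation multiplies the result by a constant.
\end{proof}

\subsection{Boundary behavior}

\begin{prop}\label{bdry}
The functions $F^N_k$ and $h^N_j$ extend continuously to the closure of $\Delta_N$. For
$\bt'\in\Delta_{N-p-q}$,
\begin{equation}\label{bv}
F^N_k(0^p,\bt',\pi^q)=F^{N-p-q}_{k-p}(\bt'),\qquad
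h^N_j(0^p,\bt',\pi^q)=h^{N-p-q}_{j-p}(\bt').
\end{equation}
Moreover, $|h^N_j(\bt)|\le C\sin^\beta\theta_j$.
\end{prop}

\begin{proof}
Let $\bt$ tend to $\bt^*=(0^p,\bt',\pi^q)$ along a sequence, and put
$s_j=\sin\theta_j$. Pass to a subsequence along which all ratios $s_i/s_j$ converge in
$[0,\infty]$. Divide the angles tending to $0$ into \emph{clusters} of comparable $s_j$,
and do the same for those tending to $\pi$. Constants may depend on the subsequence.

\emph{Step 1: contours.} For a cluster $D$, let $\ee_D=\frac12\min_{j\in D}s_j$. If $D$
is near $0$, let $\Gamma_D$ be the clockwise boundary of
\[
\{\ee_D\le\Re\phi\le M\ee_D,\ \Im\phi\ge-\ee_D\},
\]
where $M$ is a large constant. Near $\pi$, use the mirror image. Far enough along the
sequence, these loops are disjoint.

The integral in \eqref{J}, divided by $k!\,l!$, is an ordered integral on each of the
two lines, with $dt_b=-i\,d\phi_b$ and pair factors $(-i\sin(\phi_{b'}-\phi_b))^{2\tau}$.
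Deform the left line into an arc which first ascends a fixed vertical line to the left
of $\bt'$, and then traverses the loops near $0$ from right to left. Split it into this
fixed line and the loops. Treat the right line symmetrically. Then $J^N_{k,l}$ becomes a
finite sum of terms, indexed by the numbers $m_D$ of variables on the loops. By
Lemma~\ref{collapse}(ii), only terms with $m_D\le|D|$ for all $D$ remain.

\emph{Step 2: a product bound.} Let $r_b=\min(1,|\sin\phi_b|)$ and $y_b=|\Im\phi_b|$. On
the new contours,
\begin{gather*}
|\sin(\phi_b-\phi_{b'})|\le C\max(r_b,r_{b'})e^{y_b+y_{b'}},\\
|\sin(\phi_b-\theta_j)|\ge c\max(r_b,s_j)e^{y_b},\qquad |\sin\phi_b|\ge c\,r_be^{y_b}.
\end{gather*}
Relabel so that $r_1\le\dots\le r_m$ and $s_1\le\dots\le s_N$. Since $m_D\le|D|$ and
$m\le N$, each variable can be matched with its own angle $\theta_j$ satisfying
$s_j\le Cr_b$. Hence $s_b\le Cr_b$ for $b\le m$. Bound $\max(r_b,s_j)$ from below by
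$r_b$ if $j\le b$, and by $s_j$ if $j>b$. Apart from the exponentials, the integrand
together with its prefactor is then at most
\[
C\prod_js_j^{(N+1)\tau-1-(j-1)\tau}\prod_br_b^{2(b-1)\tau-b\tau-N\tau}
=C\prod_js_j^\beta\prod_br_b^{-2\tau}\prod_b\Big(\frac{s_b}{r_b}\Big)^{(N-b)\tau}.
\]
Including the exponentials, it is at most
\begin{equation}\label{major}
C\prod_js_j^\beta\prod_br_b^{-2\tau}e^{-cy_b}.
\end{equation}
As $2\tau>1$, a variable on $\Gamma_D$ contributes $O(\ee_D^{-\beta})$ to the integral
of \eqref{major}. Each term is therefore
\begin{equation}\label{deficit}
O\Big(\prod_D\ee_D^{\beta(|D|-m_D)}\Big).
\end{equation}
Since the sequence was arbitrary, $J^N_{k,l}$ is bounded. It tends to zero if $k<p$ or
$l<q$. For $h^N_j$, suppose that $\theta_j\to0$. The clusters meeting
$\{\theta_1,\dots,\theta_j\}$ contain at least $j$ angles and carry at most $j-1$
variables, so \eqref{deficit} is $O(\sin^\beta\theta_j)$. The case $\theta_j\to\pi$ is
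symmetric. This proves the last assertion.

\emph{Step 3: existence of the limit.} Let $k\ge p$ and $l\ge q$. By \eqref{deficit},
only the term with $m_D=|D|$ for all $D$ matters. Group clusters of comparable scale
into \emph{levels}. A level consists of a single cluster, or of one cluster at each end.
On a level of scale $\ee$, write $\phi_b=\ee u_b$ or $\pi+\ee u_b$, and
$\theta_j=\ee\sigma_j$ or $\pi+\ee\sigma_j$. In these variables, \eqref{major} provides
the integrable majorant $C|u_b|^{-2\tau}$ for each $u_b$. So we may pass to the limit
under the integral.

If $R$ angles lie on smaller levels, then so do $R$ variables. Up to a constant phase
and a power of $\ee$, their interaction with the given level tends to
$\prod_bu_b^{R\tau}\prod_j|\sigma_j|^{-R\tau}$. Thus the level contributes the
expression \eqref{H} with $n=N-R$, and the powers of $\ee$ cancel. In the same way, the
variables on the two fixed lines contribute $J^{N-p-q}_{k-p,l-q}(\bt')$, including its
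exponential factor. By Lemma~\ref{homog}, the limit is this number times a constant
depending only on the pattern of clusters and levels.

Hence $J^N_{k,l}$ has finitely many limit values at $\bt^*$. The set of limit values is
also connected, because $J^N_{k,l}$ is bounded and continuous on the convex set
$\Delta_N$. So it is a single point.

\emph{Step 4: the value.} Use a sequence for which every level consists of one angle.
Continue the branches along the deformation in Step 1, on the left. A variable $\phi$
and a variable $\phi'$ on a loop further left have the factor
$e^{i\pi\tau}[\phi-\phi']^{2\tau}$. The variable $\phi$ and the angle $\theta_j$ inside
that loop have the factor $e^{-i\pi\tau}[\phi-\theta_j]^{-\tau}$. These phases cancel,
and likewise on the right. Opening each rescaled loop into a vertical line, we get
Cauchy's beta integral
\[
\int_\R(\tfrac12+it)^{-n\tau}(\tfrac12-it)^{-\tau}\,dt=c_n
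\]
for $n=N,N-1,\dots,N-p-q+1$. The limit is thus
$c_{N-p-q+1}\cdots c_N\,J^{N-p-q}_{k-p,l-q}(\bt')$, which gives \eqref{bv}.
\end{proof}

\section{Schramm's formula}\label{schramm}

\begin{proof}[Proof of Theorem~\ref{T1}]
For real $\lambda$, the condition $\lambda>d-2$ is equivalent to $|\Re\nu|<2\tau$. First
let $\lambda\ge0$. We use induction on $N$, the case $N=0$ being trivial. Let $\gamma_j$
be the first curve sampled. By Propositions~\ref{pde} and~\ref{bdry},
$e^{-\tau\lambda t}F^N_k(\bt(t))$ is a bounded local martingale on $(0,T)$ which is
continuous on $[0,T]$. Hence
\begin{equation}\label{ost}
F^N_k(\bt)=\E\big[e^{-\tau\lambda T}F^N_k(\bt(T))\big].
\end{equation}

Suppose that $z$ is to the right of $\gamma_j$, and apply Lemma~\ref{terminal} and
\eqref{bv}. If $z\notin U_+$, no other curve enters the component of $z$. Then
$\Upsilon=ye^{-\tau T}$ and $K=j$, while $F^N_k(\bt(T))=1_{k=j}$. If $z\in U_+$, then
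$F^N_k(\bt(T))=F^{N-j}_{k-j}(\bt')$. Moreover, $K-j$ and $\Upsilon/(ye^{-\tau T})$ are
the quantities $K$ and $\Upsilon/y$ for the system in $U_+$, to which the induction
hypothesis applies. The same reasoning holds on the left. In all cases, the integrand in
\eqref{ost} equals $\E[(\Upsilon/y)^\lambda;K=k\mid\gamma_j]$. This proves
\eqref{moment} for $\lambda\ge0$.

In particular, $F^N_k$ is even in $\nu$. It is therefore analytic in $\lambda$ near
$(d-2,\infty)$. The left side of \eqref{moment} is the Laplace transform of a positive
measure, so by Landau's theorem it is singular at its abscissa of convergence. Hence it
converges, and \eqref{moment} holds, for all $\lambda>d-2$.
\end{proof}

\section{The Green's function}\label{green}

\subsection{Existence: Proof of Theorem~\ref{T3}}
Put
\[
P(t)=e^{\mu t}\,\PP(T>t),\qquad Q(t)=e^{\mu t}\,\E[S_t^\beta;T>t].
\]
We will show that, uniformly in the initial configuration,
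\begin{equation}\label{PQ}
P\text{ is bounded},\qquad h^\rho:=\lim_{t\to\infty}Q(t)\text{ exists},\qquad
P(t)=c_*h^\rho+O(e^{-\delta t}).
\end{equation}
With $\ee=e^{-\tau t}$, this gives the stated estimate.

Let $n$ be large, not necessarily an integer, and work conditionally on $\F_n$ on the
event $\{T>n\}$. Put $r=(C_0e^{-an})^{1/2}<\frac12$, so that $\eta\le r^2$ after time
$n$. Let $\sigma$ be the first time $t\ge n$ at which $S_t\le r$.

We have $\sigma<T$. Indeed, $d\log Y=-a\,dt/S^2$ and $T<\infty$. If $S>r$ on $[n,T)$,
then $Y$ and $|Z|$ stay bounded away from $0$ and $\infty$, and only finite capacity
time elapses. So $T$ is the continuation threshold. There $\theta$ equals some
$\theta_i$, and $S\le2r^2<r$, a contradiction.

Before $\sigma$, we apply It\^o's formula to functions whose $\theta$-derivative is
$O(1/S)$. By \eqref{eta}, the term $dA$ then contributes $O(r^2/r)=O(r)$. After
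$\sigma$, we use Lemma~\ref{lyap}.

First take $e^{\mu t}S^\beta$, which is a local martingale when $A=0$. Since
$q_0\le\beta$, we get
\begin{equation}\label{stepQ}
\E[S_{n+s}^\beta;T>n+s\mid\F_n]=e^{-\mu s}S_n^\beta+O(r^{q_0}),\qquad0\le s\le1 .
\end{equation}
Next let $\ell\ge2$ and $v=r^{q_0/2}$. By Lemma~\ref{lyap} and Markov's inequality, both
$\PP(T-\sigma>v\mid\F_\sigma)$ and $u(v,\theta(\sigma))$ are $O(v)$. Apply It\^o's
formula and \eqref{grad} to $u(n+\ell+v-t,\theta(t))$, stopped at
$\sigma\wedge(n+\ell)$, and to $u(n+\ell-v-t,\theta(t))$, stopped at
$\sigma\wedge(n+\ell-v)$. This gives
\begin{align*}
u(\ell+v,\theta(n))&\le\PP(\sigma>n+\ell\mid\F_n)+Cv,\\
u(\ell-v,\theta(n))&\ge\PP(\sigma>n+\ell-v\mid\F_n)-Cv .
\end{align*}
Consequently,
\begin{equation}\label{stepP}
u(\ell+v,\theta(n))-Cv\le\PP(T>n+\ell\mid\F_n)\le u(\ell-v,\theta(n))+Cv .
\end{equation}

Take expectations in \eqref{stepQ}, and in \eqref{stepP} with $\ell=2$. Using
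\eqref{onept}, we obtain
\[
|Q(n+s)-Q(n)|\le Ce^{-\delta n}P(n),\qquad P(n+2)\le CQ(n)+Ce^{-\delta n}P(n).
\]
For integers $n$, let $M_n=1+\max_{k\le n}Q(k)$. The second inequality gives
$P(n)\le CM_n$. The first then gives $M_{n+1}\le(1+Ce^{-\delta n})M_n$. So $P$ and $Q$
are bounded, and $Q(t)=h^\rho+O(e^{-\delta t})$. Now \eqref{stepP} and \eqref{onept}
yield
\[
P(n+\ell)=c_*Q(n)+O\big(e^{-\delta\ell}+ve^{\mu\ell}\big).
\]
Taking $\ell$ to be a small fixed multiple of $n$ proves \eqref{PQ}.

It remains to prove positivity. Started conditionally at time $n$, the same recursion
shows that on $\{T>n\}$,
\[
\lim_{s\to\infty}e^{\mu s}\E[S_{n+s}^\beta;T>n+s\mid\F_n]=S_n^\beta+O(e^{-\delta n}).
\]
So it suffices that $\PP(T>n,\ S_n\ge\frac12)>0$ for large $n$. With positive
probability, at some small time the process is alive and $\theta$ differs from all
$\theta_i$. The $\theta_i$ move monotonically away from this position, and the drift in
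\eqref{sde} is bounded while $\theta$ keeps away from $0$, $\pi$ and the $\theta_i$. By
Girsanov's theorem and \eqref{decay}, with positive probability $\theta$ stays near this
position until time $n-1$ and then moves close to $\pi/2$. \qed

\subsection{Identification: Proof of Theorem~\ref{T2}(i)}
Grow $\gamma_j$. By Propositions~\ref{pde} and~\ref{bdry}, the process
$e^{\mu(t\wedge T)}h^N_j(\bt(t\wedge T))$ is a martingale. It vanishes at time $T$,
because $\sin\theta_j(T)=0$. Thus
\[
h^N_j(\bt)=e^{\mu t}\,\E[h^N_j(\bt(t));T>t].
\]
The function $h^N_j$ is uniformly continuous, and
$h^N_j(0^{j-1},\theta,\pi^{N-j})=\sin^\beta\theta$. By \eqref{decay}, the right side is
therefore $Q(t)+o(1)P(t)$ as $t\to\infty$. By \eqref{PQ}, $h^N_j=h^\rho$. \qed

\section{The whole system: Proof of Theorem~\ref{T2}(ii)}\label{system}

Write $\Upsilon=ye^{-\tau\TT}$ for the system, and put
\[
R_N(\bt,t)=e^{\mu t}\,\PP(\TT>t),\qquad H_N=\sum_{j=1}^Nh^N_j .
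\]
We prove by induction that $R_N(\bt,t)=c_*H_N(\bt)+O(e^{-\delta t})$, uniformly for
$t\ge0$. The case $N=1$ follows from \eqref{onept}.

By Theorem~\ref{T1}, the law of $\TT$ does not depend on the order of sampling. We use
the order $1,\dots,N$. All force points are then on the right, so their angles increase.
Applying Lemma~\ref{lyap} to each curve in turn gives
\begin{equation}\label{ET}
\E[\TT]\le C(\pi-\theta_1)^{q_0}\qquad\text{when $\pi-\theta_1$ is small.}
\end{equation}

Let $T$ be the radial time of $\gamma_1$, and let
$\bt'=(\theta_2(T),\dots,\theta_N(T))$. If $z\notin U_+$, then $\bt'=\pi^{N-1}$, and we
set $R_{N-1}(\bt',\cdot)=0=H_{N-1}(\bt')$. Conditioning on $\gamma_1$ gives
\begin{equation}\label{rec}
R_N(\bt,t)=e^{\mu t}\,\PP(T>t)+\E\big[e^{\mu T}R_{N-1}(\bt',t-T);T\le t\big].
\end{equation}
By part (i), the first term is $c_*h^N_1(\bt)+O(e^{-\delta t})$. In particular,
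$\PP(T>t)\le Ce^{-\mu t}$ and $\E[e^{\mu T};T\le t]\le C(1+t)$.

For $j\ge2$, the local martingale $e^{\mu t}h^N_j(\bt(t))$ is bounded by
$Ce^{(\mu-a\beta)t}$, by \eqref{decay} and Proposition~\ref{bdry}. Its supremum over
$[0,T]$ is therefore integrable. Optional stopping and \eqref{bv} give
\begin{equation}\label{rest}
\sum_{j=2}^Nh^N_j(\bt)=\E\big[e^{\mu T}H_{N-1}(\bt')\big].
\end{equation}
The part of this expectation coming from $\{T>s\}$ is $O(e^{-a\beta s})$.

Fix a small $\zeta>0$, let $t$ be large, and split the expectation in \eqref{rec} into
three parts.
\begin{itemize}
\item On $\{T\le(1-\zeta)t\}$, the induction hypothesis lets us replace $R_{N-1}$ by
$c_*H_{N-1}$, at a cost $O(te^{-\delta\zeta t})$. By \eqref{rest}, this part equals
$c_*\sum_{j\ge2}h^N_j(\bt)$ up to an exponentially small error.
\item On $\{(1-\zeta)t<T\le t-e^{-\zeta t}\}$, Markov's inequality, \eqref{ET} and
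\eqref{decay} give
\[
R_{N-1}(\bt',t-T)\le Ce^{(\mu+1)\zeta t-aq_0(1-\zeta)t}.
\]
For small $\zeta$, this part is exponentially small.
\item The remaining part is at most $e^{\mu t}\PP(t-e^{-\zeta t}<T\le t)$. By (i), this
is $O(e^{-\zeta t}+e^{-\delta t})$.
\end{itemize}
This completes the induction. \qed

\section{Fusion}\label{fusion}

Let all $\theta_j$ equal $\theta$, and choose $\ell_-=\theta/2$ and
$\ell_+=(\pi+\theta)/2$ in \eqref{J}. Put $w_b=e^{2t_b}$ on the left line and
$w_b=-e^{2t_b}$ on the right line. Then
\[
[\phi_b][\phi_b-\theta]=\frac{|w_b-e^{i\theta}|^2}{4|w_b|},\qquad
[\phi_b-\phi_{b'}]=\frac{|w_b-w_{b'}|}{2|w_bw_{b'}|^{1/2}},\qquad
dt_b=\frac{|dw_b|}{2|w_b|},
\]
and the exponential factor is $\prod_b|w_b|^{-\nu/2}$. Next put
$w_b=\cos\theta-X_b\sin\theta$. Then $|w_b-e^{i\theta}|^2=(1+X_b^2)\sin^2\theta$, and
the left line corresponds to $X_b<\cot\theta=x/y$.

\subsection{Schramm's formula}
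For $m=N$, the powers of $\sin\theta$ cancel, and $|w_b|$ has exponent $\tau-1-\nu/2$.
Hence $F^N_k$ equals the right side of \eqref{fusedmoment}, times a constant independent
of $k$, $\theta$ and $\nu$. Taking $\nu=2\tau-2$ and summing over $k$, we see from
Theorem~\ref{T1} that the constant is $1$. This proves Corollary~\ref{C1}.

\subsection{Green's function}
For $m=N-1$ and $\nu=0$, the exponent of $|w_b|$ is $\beta$. The powers of $2$ combine
to $2^{(N-1)((N+2)\tau-1)}$, and those of $\sin\theta$ combine to $\sin^{N\beta}\theta$.
Ordering the variables absorbs the factorials. This proves Corollary~\ref{C2}.

\begin{thebibliography}{99}
\bibitem{BJV} D. Beliaev and F. Johansson Viklund, \emph{Some remarks on SLE bubbles and
Schramm's two-point observable}, arXiv:1012.5206.
\bibitem{Cai} G. Cai, \emph{Boundary four-point connectivities of conformal loop
ensembles}, arXiv:2603.28161.
\bibitem{C} J. Cardy, \emph{Stochastic Loewner evolution and Dyson's circular
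ensembles}, arXiv:math-ph/0301039.
\bibitem{DF} V. Dotsenko and V. Fateev, \emph{Conformal algebra and multipoint
correlation functions in 2D statistical models}, Nucl. Phys. B 240 (1984).
\bibitem{D07} J. Dub\'edat, \emph{Commutation relations for Schramm--Loewner
evolutions}, Comm. Pure Appl. Math. 60 (2007).
\bibitem{D15} J. Dub\'edat, \emph{SLE and Virasoro representations: fusion},
arXiv:1401.1167.
\bibitem{FeW} G. Felder and C. Wieczerkowski, \emph{Topological representations of the
quantum group $U_q(sl_2)$}, Comm. Math. Phys. 138 (1991).
\bibitem{FW} Y. Feng and H. Wu, \emph{Radial BPZ equations and partition functions of
FK-Ising interfaces conditional on one-arm event}, arXiv:2411.16051.
\bibitem{FoW} P. Forrester and S. O. Warnaar, \emph{The importance of the Selberg
integral}, Bull. Amer. Math. Soc. 45 (2008).
\bibitem{GC} A. Gamsa and J. Cardy, \emph{The scaling limit of two cluster boundaries in
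critical lattice models}, J. Stat. Mech. (2005).
\bibitem{HW} C. Huang and H. Wu, \emph{Classification of commutation relation for
multi-radial SLE}, arXiv:2609.19739.
\bibitem{K} K. Kadell, \emph{The Selberg--Jack symmetric functions}, Adv. Math. 130
(1997).
\bibitem{KWW} E. Krusell, Y. Wang and H. Wu, \emph{Commutation relations for two-sided
radial SLE}, preprint (2024).
\bibitem{KP} K. Kyt\"ol\"a and E. Peltola, \emph{Conformally covariant boundary
correlation functions with a quantum group}, J. Eur. Math. Soc. 22 (2020).
\bibitem{LW} G. Lawler and B. Werness, \emph{Multi-point Green's functions for SLE and
an estimate of Beffara}, Ann. Probab. 41 (2013).
\bibitem{LV} J. Lenells and F. Viklund, \emph{Schramm's formula and the Green's function
for multiple SLE}, arXiv:1701.03698.
\bibitem{LVb} J. Lenells and F. Viklund, \emph{Asymptotic analysis of Dotsenko--Fateev
integrals}, Ann. Henri Poincar\'e 20 (2019).
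\bibitem{L} M. Liu, \emph{Critical Ising model, multiple
SLE$_\kappa(\frac{\kappa-6}2,\frac{\kappa-6}2)$ and $\beta$-Jacobi ensemble},
arXiv:2504.14595.
\bibitem{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.
\bibitem{MS} J. Miller and S. Sheffield, \emph{Imaginary geometry I: interacting SLEs},
Probab. Theory Related Fields 164 (2016).
\bibitem{P} A. Poncelet, \emph{Schramm's formula for multiple loop-erased random walks},
arXiv:1801.03126.
\bibitem{S} O. Schramm, \emph{A percolation formula}, Electron. Comm. Probab. 6 (2001).
\bibitem{Zn} D. Zhan, \emph{Boundary Green's functions and Minkowski content measure of
multi-force-point SLE$_\kappa(\underline\rho)$}, arXiv:2106.12670.
\bibitem{Zg} J. Zhang, \emph{Multiple radial SLE($\kappa$) and quantum
Calogero--Sutherland system}, arXiv:2505.14762.
\end{thebibliography}

\end{document}
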